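# Nonlinear dispersion relation fixes the frequencies and amplitudes of high harmonics in a thick rod

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khajehtourian and Hussein proposed that the harmonics of an evolving nonlinear wave in a rod lie on one time-independent curve, which for a thick rod levels off at a cutoff frequency. We show that this curve cannot be exact, and we prove a relation that becomes exact as the harmonic number grows. It holds for every analytic periodic wave, at any amplitude and for any nonlinear polynomial stress law, on an open dense set of the times at which the decay rate of the spectrum is changing. The high harmonics then lie asymptotically on finitely many straight lines, and the complex slope of each line fixes the amplitude prefactor of the harmonics on it. For a hyperbolic secant pulse we obtain the initial slope in closed form.

---

A wave of finite amplitude does not keep the spectrum it starts with. Nonlinearity feeds harmonics, and in acoustics and optics these are often the measured signal. For a linear wave, the dispersion relation gives the frequency of each wavenumber. It is natural to seek the same information for the harmonics.

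Answers exist in several regimes. For weak nonlinearity, perturbation theory resolves the spectrum into free and bound branches [1]. For thermal ensembles there are effective dispersion relations and exact mean-frequency identities [2,3]. For one-way waves without linear dispersion, the harmonics follow from the characteristics [4]. For an individual, strongly nonlinear wave in a dispersive rod, the one general proposal we know is the harmonics dispersion relation of Khajehtourian and Hussein [5], which builds on Ref. [6]. It is obtained by imposing a traveling-wave equation at a single phase and is supported by simulations. It concerns frequencies only.

A separate line of work relates high Fourier modes to singularities in the complex plane [7]. Their possible forms can be found by dominant balance [8], and solutions with prescribed singularities can be constructed [9]. The difficulty is to prove that a wave launched from given real data has singularities of this form. For dispersive equations without explicit solutions, the rigorous results we know bound the distance to the singularities from below [10] or treat special data at small times [11].

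In this Letter, we supply that proof for the thick rod, with no restriction on amplitude or elapsed time. The outcome is a harmonics dispersion relation that has a vanishing error and also predicts amplitudes.

*Thick elastic rod*—The displacement gradient $u$ obeys

$$u_{tt}-\gamma u_{xxtt}=\sigma(u)_{xx},\tag{1}$$

where $\gamma>0$ measures lateral inertia. We take $\sigma$ to be a real polynomial of degree $m\ge2$ with leading coefficient $\sigma_m$, and set

$$\alpha=\frac{2}{m-1},\qquad \theta=\min(1,\alpha).$$

The Green–Lagrange strain (GLS) model of Ref. [5] is $\sigma=c^2(u+\frac32u^2+\frac12u^3)$, for which $\alpha=\theta=1$.

We consider real periodic waves

$$u=\sum_n a_n(t)e^{-ik_nx},\qquad k_n=n\kappa .$$

At $t=0$, the functions $u$ and $u_t$ are analytic in $x$ and not both constant. Let $I$ be the maximal time interval on which both have absolutely convergent Fourier series. The instantaneous frequency of a harmonic is $\omega_n=-i\dot a_n/a_n$. Its real part is the rate of phase rotation, and $-\mathrm{Im}\,\omega_n$ is the growth rate.

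For initial amplitude $B$ and wavenumber $\kappa_e$, the relation of Ref. [5] reads

$$\omega^2=\frac{c_e^2k^2}{1+\gamma k^2},\qquad c_e^2=\frac{\sigma(B\kappa_e)}{B\kappa_e}.\tag{2}$$

It cannot be exact. Suppose that $\ddot a_n=-\omega(k_n)^2a_n$ for all $n$ at some instant. Then Eq. (1) makes $\sigma(u)-c_e^2u$ independent of $x$, so $u$ is uniform at that instant.

*Measure of harmonic generation*—We track the exponential decay rate of the spectrum,

$$\delta(t)=-\limsup_{n\to+\infty}k_n^{-1}\ln\left(|a_n|+|\dot a_n|\right).\tag{3}$$

High harmonics are generated when $\delta$ falls and depleted when it rises. Call a time $t_0$ *active* if $\delta(t_0)<\infty$ and, for some $\nu\ne0$ and $C$,

$$\delta(t)\ge\delta(t_0)-\nu(t-t_0)-C(t-t_0)^2\tag{4}$$

for all real $t$ near $t_0$. This one-sided condition presupposes no regularity of $\delta$.

**Proposition 1.** *The rate $\delta$ is positive on $I$ and finite almost everywhere. The active times form an open set, which meets every open interval on which $\delta$ is not constant.*

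Active intervals and intervals of constant $\delta$ are therefore together dense in $I$. For a cosine excitation $\delta(0)=\infty$. Since $\delta$ is lower semicontinuous (Appendix A), active intervals then accumulate at $t=0$.

*Harmonics dispersion relation*—Our main result describes the spectrum near every active time.

**Theorem.** *Let $t_0$ be active. There are $N\ge1$ pairs of functions $z_j,R_j$, holomorphic on a disc about $t_0$, such that on this disc*

$$a_n(t)=\frac{\kappa\,k_n^{\alpha-1}}{\Gamma(\alpha)}\sum_{j=1}^N\left[R_j(t)+\varepsilon_{jn}(t)\right]e^{ik_nz_j(t)},\tag{5}$$

$$\gamma\,\alpha(\alpha+1)\,\dot z_j^{\,2}=\sigma_mR_j^{\,m-1}\ne0 .\tag{6}$$

*The errors $\varepsilon_{jn}$ are holomorphic and uniformly $O(n^{-\theta})$ as $n\to+\infty$. The points $z_j(t_0)$ are distinct modulo the period, with $\mathrm{Im}\,z_j(t_0)=\delta(t_0)$ and $\mathrm{Im}\,\dot z_j(t_0)=-\nu$. Near $t_0$ we have $\delta=\min_j\mathrm{Im}\,z_j$.*

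The proof is in Appendices A and B. We bound the complex extension of the wave, magnify it at the edge of its strip of analyticity, and show that only one singular profile can appear. A hodograph transformation then shows that this profile persists along a curve $z_j(t)$.

Cauchy's estimate allows us to differentiate the errors in Eq. (5), and Eq. (6) gives $\dot R_j/R_j=\alpha\ddot z_j/\dot z_j$. The $j$th term therefore has frequency

$$\omega_n^{(j)}=k_n\dot z_j-i\alpha\,\frac{\ddot z_j}{\dot z_j}+O(n^{-\theta}).\tag{7}$$

Each branch is asymptotically a straight line, and the absolute error in Eq. (7) tends to zero. In contrast, Eq. (2) keeps every frequency below $c_e/\sqrt\gamma$.

When $N=1$, the trajectory $z$ can be eliminated. Equation (5) gives

$$\frac{a_n^2}{a_{2n}}=\frac{\kappa\,(k_n/2)^{\alpha-1}}{\Gamma(\alpha)}\,R\,\left[1+O(n^{-\theta})\right].$$

Combining this with Eqs. (6) and (7) yields

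$$\omega_n^2=\frac{\sigma_mk_n^2}{\gamma\alpha(\alpha+1)}\left[\frac{\Gamma(\alpha)}{\kappa}\Big(\frac2{k_n}\Big)^{\alpha-1}\frac{a_n^2}{a_{2n}}\right]^{m-1}\left[1+O(n^{-\theta})\right].\tag{8}$$

For the GLS rod this reduces to

$$\boxed{\;\omega_n=\pm\frac{nc}{2\sqrt\gamma}\,\frac{a_n^2}{a_{2n}}\left[1+O(1/n)\right].\;}\tag{9}$$

The leading terms of Eqs. (8) and (9) contain neither time nor any parameter of the initial profile. One snapshot of the strain gives the frequency and growth rate of each high harmonic, up to a common sign. Conversely, the amplitude and complex frequency of harmonic $n$ predict the amplitude of harmonic $2n$, up to sign.

*Hyperbolic secant pulse*—The slope can be computed from the initial data for the pulse of Ref. [5], repeated periodically:

$$u(x,0)=B\kappa_e\sum_{l\in\mathbb Z}\mathrm{sech}\,\kappa_e(x-2\pi l/\kappa),\qquad u_t(x,0)=-c\,u_x(x,0).$$

For $0<B<2\sqrt\gamma$, define

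$$b=(4\gamma B^2-B^4)^{1/4},\qquad \xi_0=\int_0^{B/b}\frac{dy}{\sqrt{1+y^4}},\qquad K=\int_0^{\infty}\frac{dy}{\sqrt{1+y^4}}.$$

**Proposition 2.** *For this pulse in the GLS rod, every sufficiently small $t>0$ is active, with $N=1$, and*

$$\lim_{t\downarrow0}\dot z(t)=-\frac{cb}{2\sqrt\gamma}\,\frac{\xi_0+iK}{\xi_0^2+K^2}.\tag{10}$$

The proof is in Appendix C. The real part of this limit is negative. At any fixed small time, the phases of all sufficiently high harmonics thus travel against the pulse, with frequencies that grow without bound. These harmonics are exponentially weak, so Eq. (2) may still approximate the first few peaks of a simulated spectrum.

*Conclusions*—We have replaced the harmonics dispersion relation of the thick rod by an asymptotically exact one that links frequency, wavenumber and amplitude. It needs no small parameter other than $1/n$. The result does not cover the thin rod, the nonpolynomial Hencky law, or inactive times, and its error constants depend on the wave and on $t_0$.

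## Appendix A: Analyticity strip and a priori bounds

Constants $C$ and $M$ may change from line to line. We use the total stress $p=\sigma(u)+\gamma u_{tt}$, for which Eq. (1) reads $p_{xx}=u_{tt}$.

*Superharmonicity of $\delta$*—For $y\ge0$, let $\mathcal A_y$ be the Banach algebra of series $\sum f_ne^{-ik_nx}$ with norm $\sum|f_n|\max(1,e^{k_ny})$. The multiplier $k^2/(1+\gamma k^2)$ is bounded, so Eq. (1) is a polynomial ordinary differential equation (ODE) in every $\mathcal A_y$. Hence $u$ extends holomorphically, with values in $\mathcal A_0$, to a connected complex neighborhood $\Omega$ of $I$. Equation (3) defines $\delta\ge0$ on $\Omega$.

If $\delta(t_1)>y$, the Cauchy data at $t_1$ lie in $\mathcal A_y$, and by uniqueness so does the solution near $t_1$. Thus $\delta$ is lower semicontinuous, and $u$ is jointly holomorphic where $0<\mathrm{Im}\,x<\delta(t)$.

The functions $k_n^{-1}\ln(|a_n|+|\dot a_n|)$ are subharmonic and locally uniformly bounded above. By Fatou's lemma, $\delta$ is superharmonic or identically infinite. This is the classical argument of Hartogs; the potential theory we use is in Ref. [12].

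**Lemma 1.** *Suppose that $\delta>y>0$ on a disc $|t-t_1|\le\rho\le1$ contained in a fixed compact subset of $\Omega$. Then $|u(x,t_1)|\le C\rho^{-\alpha}$ on the line $\mathrm{Im}\,x=y$, with $C$ independent of $y$, $\rho$ and $t_1$.*

*Proof.* Let $\|\cdot\|$ be the supremum norm on this line. The mean of $p$ equals that of $\sigma(u)$ on the real axis, so it is bounded independently of $y$. Periodicity and $p_{xx}=u_{tt}$ give $\|p\|\le C(1+\|u_{tt}\|)$. Therefore

$$\|u\|^m\le C(1+\|u_{tt}\|).$$

We now use a doubling argument [13]. Let $t_2$ maximize $(\rho-|t-t_1|)^\alpha\|u(t)\|$ on the disc, and put $\ell=\rho-|t_2-t_1|$ and $F=\|u(t_2)\|$. On $|t-t_2|\le\ell/2$ we have $\|u\|\le2^\alpha F$. Cauchy's estimate gives $F^m\le C(1+F\ell^{-2})$. Hence $\rho^\alpha\|u(t_1)\|\le\ell^\alpha F\le C$. ∎

*Proof of Proposition 1, except openness*—Since $\delta(0)>0$, the minimum principle gives $\delta>0$. If $\delta\equiv\infty$, Lemma 1 bounds $|a_n|e^{k_ny}$ uniformly in $y$. Then $a_n=0$ for $n>0$, and the real wave is uniform, which we excluded. So $\delta$ is infinite only on a polar set, which meets $I$ in a set of length zero.

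Suppose that $\delta(t_1)>\delta(t_2)$ in an open interval. Reversing time if necessary, take $t_1<t_2<t_3$ in that interval. For small $\epsilon>0$, the function $\delta(t)-\epsilon\ln(t_3-t)$ attains its minimum over $[t_1,t_3)$ at an interior point. That point satisfies Eq. (4). ∎

*A wedge of holomorphy*—Let $t_0$ be active and put $\delta_0=\delta(t_0)$. By time reversal we may assume $\nu>0$. Write $\tau=t-t_0=\tau_1+i\tau_2$. For small $r$ and large $M$, the function

$$\delta_0-\nu\tau_1-M(\tau_1^2-\tau_2^2)-2Mr|\tau_2|$$

is harmonic inside each rectangle $|\tau_1|\le r$, $0\le\pm\tau_2\le r$. It lies below $\delta$ on the real side and is negative on the other three sides. By the minimum principle it lies below $\delta$ throughout. After shrinking $r$ and changing $M$, we obtain

$$\delta(t)\ge\delta_0+\Phi(\tau),\qquad \Phi(\tau)=-\nu\tau_1-\tfrac\nu2|\tau_1|-M|\tau_2|,$$

with $|\Phi|<\delta_0/4$, for $|\tau|\le2r$.

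Put $d=\delta_0+\Phi(\tau)-\mathrm{Im}\,x$. On the convex wedge

$$|\tau|<r,\qquad \mathrm{Im}\,x>\delta_0/2,\qquad d>0,$$

Lemma 1 gives $|u|\le Cd^{-\alpha}$. Cauchy's estimate then gives $|u_t|\le Cd^{-\alpha-1}$ and $|u_{tt}|\le Cd^{-\alpha-2}$. Define $v$ by $v_x=u_t$ and $v_t=p_x$. Integrating $v_x=u_t$ and $p_{xx}=u_{tt}$ upward from $\mathrm{Im}\,x=\delta_0/2$ gives, for bounded $\mathrm{Re}\,x$,

$$|u|+|v|+|p|\le Cd^{-\alpha}.\tag{A1}$$

## Appendix B: Structure of the singularities

Magnification at a singular point is a standard tool for real blow-up surfaces [14]. We apply it at a complex point $x_*$ with $\mathrm{Im}\,x_*=\delta_0$, setting

$$(u_h,v_h,p_h)(X,T)=h^\alpha(u,v,p)(x_*+hX,\,t_0+hT).$$

Since $m\alpha=\alpha+2$, these functions satisfy

$$\gamma u_{TT}+\sigma_h(u)=h^2p,\qquad u_T=v_X,\qquad v_T=p_X,\tag{B1}$$

where $\sigma_h(u)=h^{m\alpha}\sigma(h^{-\alpha}u)\to\sigma_mu^m$ as $h\to0$.

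*Classification of limits*—By Eq. (A1) and Montel's theorem, along a sequence $h\to0$ the functions converge locally uniformly to a limit $(U,\mathcal V,P)$ on the convex cone $\mathcal C=\{\mathrm{Im}\,X<\Phi(T)\}$. The limit is bounded by $C[\Phi(T)-\mathrm{Im}\,X]^{-\alpha}$, and $\gamma U_{TT}+\sigma_mU^m=0$.

For each $X$, the section $\mathcal C_X$ is convex and contains the far negative real axis, along which $U,U_T\to0$. The energy of the ODE therefore vanishes:

$$\frac\gamma2U_T^2+\frac{\sigma_m}{m+1}U^{m+1}=0.\tag{B2}$$

Suppose that $U\not\equiv0$. If $U(X,\cdot)$ has a zero, then it vanishes identically by Eq. (B2) and ODE uniqueness. This happens only for a discrete set of $X$. For all other $X$, the two equations give $(U/U_T)_T=-1/\alpha$. Hence

$$\Theta(X)=T+\alpha U/U_T$$

is independent of $T$ and holomorphic. Moreover $\Theta(X)\notin\mathcal C_X$, because $U\neq0$.

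By homogeneity of $\Phi$, there are $c_1,c_2>0$ such that $\mathcal C_X$ contains the disc $|T+c_1\varrho|<c_2\varrho$ whenever $|X|<\varrho$. So $1/(\Theta+c_1\varrho)$ is bounded there by $1/(c_2\varrho)$ and extends across the discrete set. Cauchy's estimate gives

$$|\Theta'(X)|\le\frac{|\Theta(X)+c_1\varrho|^2}{c_2\varrho(\varrho-|X|)}\longrightarrow\frac{c_1^2}{c_2}\qquad(\varrho\to\infty).$$

By Liouville's theorem, $\Theta$ is affine. It is not constant, since any fixed $T$ belongs to $\mathcal C_X$ when $\mathrm{Im}\,X$ is very negative. Write $\Theta=(X-X_0)/V$.

Equation (B2) now determines $U$, and vertical integration from $-i\infty$ determines $\mathcal V$ and $P$:

$$(U,\mathcal V,P)=(1,-V,V^2)\,R_0\,s_0^{-\alpha},\qquad s_0=i(X-VT-X_0),\tag{B3}$$

with $\sigma_mR_0^{m-1}=\gamma\alpha(\alpha+1)V^2$. The line $s_0=0$ misses $\mathcal C$, so $\mathrm{Im}(VT+X_0)\ge\Phi(T)$ for all $T$. In particular,

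$$\mathrm{Im}\,X_0\ge0,\qquad \mathrm{Im}\,V\le-\nu/2 .$$

If $U\equiv0$, the same integration gives $\mathcal V=P=0$.

*Continuation beyond the cone*—The next lemma extends the convergence to regular points of the limit.

**Lemma 2.** *Let $G,H$ be bounded convex open sets, with $X_1\in G$ and $T_1\in H$. Let $(U,P)$ be a bounded holomorphic solution of $\gamma U_{TT}=\gamma P_{XX}=-\sigma_mU^m$ on $G\times H$. Suppose that $u_h,\partial_Tu_h$ on $G\times\{T_1\}$ and $p_h,\partial_Xp_h$ on $\{X_1\}\times H$ converge uniformly to the corresponding data of $(U,P)$. Then for small $h$, $(u_h,p_h)$ continues to $G\times H$ and converges uniformly there.*

*Proof.* With $f=[h^2p-\sigma_h(u)]/\gamma$, Eq. (B1) gives $u_{TT}=p_{XX}=f$. Thus

$$u=u|_{T_1}+(T-T_1)\,u_T|_{T_1}+\int_{T_1}^T(T-T')f(X,T')\,dT',$$

$$p=p|_{X_1}+(X-X_1)\,p_X|_{X_1}+\int_{X_1}^X(X-X')f(X',T)\,dX'.$$

In the norm $\sup e^{-\lambda(|X-X_1|+|T-T_1|)}|\cdot|$, both integral operators have norm at most $\lambda^{-2}$. For large fixed $\lambda$, the right sides define a contraction on a small ball about $(U,P)$ and move its center by $o(1)$. The same estimate shows that the fixed point equals $(u_h,p_h)$ near $(X_1,T_1)$. ∎

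Consider any point $(X_2,T_2)$ with $\mathrm{Re}\,s_0\ge0$ and $s_0\ne0$, or any point at all if $U\equiv0$. Moving $X$ down or $T$ to the left increases $\mathrm{Re}\,s_0$ and eventually leads into $\mathcal C$. So Lemma 2 applies, with $H$ a thin neighborhood of a long horizontal segment ending at $T_2$, and $G$ a thin rectangle reaching far below $X_2$.

This gives convergence near $(X_2,T_2)$, and $v_h$ follows by integrating $v_X=u_T$. All these extensions are continuations from the wedge along vertical lines at fixed time. They therefore agree wherever they overlap.

*Persistence of the singular profile*—Let $\Pi$ denote the profile (B3) with $X_0=0$, and let

$$S=\{0<|s|<3/2,\ |\arg s|<3\pi/4\}.$$

**Lemma 3.** *Given $V\neq0$ and $R_0$, there is $\Lambda$ with the following property. Suppose that $h$ is small and that a solution of Eq. (B1) is uniformly close to $\Pi$ on the set $|T|\le3\Lambda$, $|i(X-VT)-1|\le\frac12$. Then there are holomorphic functions $Z(T)$ and $R(T)$ on $|T|<\Lambda/4$ such that $u$ continues to the set $s=i[X-Z(T)]\in S$, where*

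$$u=R\,s^{-\alpha}\left[1+O(|s|^\theta)\right],\qquad \sigma_mR^{m-1}=\gamma\alpha(\alpha+1)Z'^2.\tag{B4}$$

*Moreover $Z(T)=VT+o(1)$, where $o(1)$ tends to zero with $h$ and the distance to $\Pi$.*

*Proof.* The function $g=(u/R_0)^{-1/\alpha}$ is close to $i(X-VT)$. We may therefore use $(g,T)$ as coordinates for $|g-1|<1/4$ and $|T|<2\Lambda$. Write $X=\mathcal X(g,T)$, $q=\mathcal X_T$ and $J=\mathcal X_g/q$. The old derivatives become

$$\partial_X=(qJ)^{-1}\partial_g,\qquad \partial_T|_X=\partial_T-J^{-1}\partial_g .$$

Introduce the energy $E=\frac\gamma2(u_T|_X)^2+\int_0^u\sigma_h$, which obeys $E_T|_X=h^2p\,u_T|_X$. With $u_g=-\alpha u/g$, Eq. (B1) gives

$$q_g=(qJ)_T,\qquad v_g=-qu_g,\qquad p_g=q^2u_g+qJv_T,\qquad E_g=JE_T+h^2pu_g .$$

Take as unknowns

$$w=\left(q-V,\ \ \frac vu+q,\ \ \frac pu-q^2,\ \ \frac{g^2E}{u^2}\right),$$

which are $o(1)$ at $g=1$. Since $u_T|_X=\alpha u/(gJ)$, the definition of $E$ reads

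$$J^{-2}=-V^2+\frac{2w_4}{\gamma\alpha^2}+O(|hg|^\alpha).\tag{B5}$$

The last term is a finite sum of powers of $hg$, independent of $w$ and $T$. The equations become

$$\begin{aligned}
\partial_gw_1&=(qJ)_T,\\
\partial_gw_2&=\alpha w_2/g+(qJ)_T,\\
\partial_gw_3&=\alpha w_3/g+qJ(w_2-q)_T-2q(qJ)_T,\\
\partial_gw_4&=(2\alpha+2)w_4/g+J\,\partial_Tw_4-\alpha h^2g\,(w_3+q^2).
\end{aligned}$$

Let $\Sigma=\{0<|g|<2,\ |\arg g|<5\pi/6\}$. For $g\in\Sigma$ and $|w|$ below a fixed small $\epsilon_0$, Eq. (B5) defines $J$ holomorphically near $-i/V$. With $\lambda=(0,\alpha,\alpha,2\alpha+2)$, the system has the integral form

$$w_i(g,T)=g^{\lambda_i}w_i(1,T)+\int_1^g\Big(\frac g{g'}\Big)^{\lambda_i}\left[\mathbf G\,w_T+h^2\mathbf f\right]_i dg'.\tag{B6}$$

Here $\mathbf G(g,w)$ and $\mathbf f(g,w)$ are holomorphic and bounded, together with their $w$ derivatives, uniformly in $h$ and $\Lambda$.

We solve Eq. (B6) in a Cauchy–Kovalevskaya norm of the type used in Ref. [15]. On the domain $g\in\Sigma$, $D=1-|T|/\Lambda-|g-1|/6>0$, put

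$$\|w\|=\sup|w|+\Lambda\sup D^{1/2}|w_T| .$$

Integrate along the segment $g'=1-\eta+\eta g$, $0\le\eta\le1$. On it,

$$|g'|\ge\tfrac14(1-\eta+\eta|g|)\ge|g|/8,\qquad D(g')=D(g)+|g-g'|/6.\tag{B7}$$

If $F$ is holomorphic and $|F|\le D^{-1/2}$, Cauchy's estimate gives $|F_T|\le3D^{-3/2}/\Lambda$. By Eq. (B7), the integral of $F$ against the kernel in Eq. (B6) then has norm at most $C$, independently of $\Lambda$.

On the ball $\|w\|\le\epsilon_0$, the bracket in Eq. (B6) changes by at most

$$C(\Lambda^{-1}+h^2)D^{-1/2}\|w-\tilde w\|$$

when $w$ is replaced by $\tilde w$. Fix $\Lambda$ so large that Eq. (B6) is a contraction for small $h$. It maps zero to an element of norm $o(1)$, so it has a fixed point of norm $o(1)$. By Cauchy–Kovalevskaya uniqueness at $(1,0)$, this fixed point continues the original $w$.

On $\Sigma\times\{|T|<\Lambda/3\}$ we have $D\ge1/6$, so $w_T$ and $q_g$ are bounded. Hence $q=q_0(T)+O(|g|)$. Since $\lambda_4>1$, Eqs. (B6) and (B7) also give $w_4=O(|g|)$. Thus $J=-i/V+O(|g|^\theta)$.

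Continue $\mathcal X$ by integrating $\mathcal X_g=qJ=-i+o(1)$. As $g\to0$, it tends uniformly to a holomorphic function $Z(T)=VT+o(1)$, with $Z'=q_0$. The variable $s=i(\mathcal X-Z)$ satisfies

$$s/g=1+o(1)\ \text{ uniformly on }\Sigma,\qquad s=(Z'/V)\,g\left[1+O(|g|^\theta)\right].$$

By Rouché's theorem, each $s\in S$ has exactly one preimage with $|g-s|<|s|/10$, and this preimage is holomorphic in $(s,T)$. Substituting into $u=R_0g^{-\alpha}$ gives Eq. (B4), with $R=R_0(Z'/V)^\alpha$. ∎

*Proof of the Theorem*—Call $x_*$ regular if $u$ continues from the wedge to a neighborhood of $(x_*,t_0)$. If $U\equiv0$ or $X_0\ne0$, Lemma 2 shows that $x_*$ is regular.

Otherwise Lemma 2 supplies the hypothesis of Lemma 3, which we apply with one fixed small $h$. We have $\mathrm{Im}\,Z(0)\ge0$, because $u$ is holomorphic below the line $\mathrm{Im}\,x=\delta_0$. If $Z(0)\ne0$, the point $X=0$ corresponds to some $s\in S$, and $x_*$ is again regular.

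Every nonregular point is therefore the vertex of a sector in which, in the original variables,

$$u=R_j(t)\,s^{-\alpha}\left[1+O(|s|^\theta)\right],\qquad s=i[x-z_j(t)],$$

and Eq. (6) holds. This sector contains a punctured neighborhood of its vertex within the line. The nonregular points are thus isolated, and they form a closed set, so there are finitely many per period. There is at least one, since otherwise $\delta(t_0)>\delta_0$.

By compactness, we may choose $\epsilon>0$ and then a small disc about $t_0$ with two properties. First, $|\mathrm{Im}\,z_j-\delta_0|<\epsilon/8$ on the disc. Second, $u$ is holomorphic for $0<\mathrm{Im}\,x<\delta_0+\epsilon$ outside the sectors $|\arg i(x-z_j)|\ge3\pi/4$.

Now deform the contour in $a_n=(\kappa/2\pi)\int ue^{ik_nx}dx$, as in singularity analysis [16]. Near each $z_j$, follow the rays $\arg s=\mp2\pi/3$ for $1/k_n\le|s|\le\epsilon$, joined by an arc through $s=1/k_n$. Connect the outer ends by straight segments. Hankel's formula,

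$$\int s^{-\alpha}e^{ks}\,ds=\frac{2\pi i\,k^{\alpha-1}}{\Gamma(\alpha)},$$

gives the $j$th term of Eq. (5), with relative error $O(k_n^{-\theta})$. The straight segments lie above height $\delta_0+3\epsilon/8$, so their contribution is exponentially smaller and can be absorbed in $\varepsilon_{1n}$. Every contribution is holomorphic in $t$. This proves Eq. (5).

Equation (5) gives $\delta\ge\min_j\mathrm{Im}\,z_j$. Equality holds because $u$ is unbounded at each $z_j$. Comparison with Eq. (4) gives $\mathrm{Im}\,\dot z_j(t_0)=-\nu$. ∎

On each side of $t_0$, this minimum locally equals one of the real-analytic functions $\mathrm{Im}\,z_j$, whose slope is nonzero. All nearby times are therefore active, which completes the proof of Proposition 1.

## Appendix C: Initial slope for the hyperbolic secant pulse

The initial data have their lowest pole in the upper half-plane at $z_0=i\pi/(2\kappa_e)$, modulo the period. Near it,

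$$u=\frac{B}{i(x-z_0)}+O(1),\qquad u_t=\frac{cB}{i(x-z_0)^2}+O(1).$$

Consider the strip $0\le\mathrm{Im}\,x\le\mathrm{Im}\,z_0$ with discs of radius $\rho$ about the poles removed. Solving $p-\gamma p_{xx}=\sigma(u)$ on the real axis and integrating upward gives $\sup|p|\le C\sup|\sigma(u)|$ on this region, uniformly in $\rho$. Picard iteration for $\gamma u_{tt}=p-\sigma(u)$ then gives $|u|\le C/\rho$ for $|t|\le\rho/M$.

Thus $u$ is holomorphic in the strip wherever the distance to the poles exceeds $M|t|$. After enlarging $M$, Cauchy's estimate and vertical integration give $|u|+|v|+|p|\le C/|x-z_0|$ in this set near $z_0$.

Magnify about $(z_0,0)$. Every limit solves $\gamma U_{TT}+c^2U^3/2=0$ with data $U=B/(iX)$ and $U_T=cB/(iX^2)$. Direct substitution shows that the unique solution is

$$U=\frac b{iX}\,\phi\Big(\xi_0+\frac{\beta T}X\Big),\qquad \beta=\frac{cb}{2\sqrt\gamma},$$

where $\phi'^2=1+\phi^4$, $\phi(0)=0$ and $\phi'(0)=1$. The limits of $v_h$ and $p_h$ follow by vertical integration.

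The function $\phi$ equals $\mathrm{sn}\,\mathrm{dn}/\mathrm{cn}$ with modulus $1/\sqrt2$. Its poles are simple and lie at $K(l+il')$ with $l+l'$ odd. The poles of $U$ therefore lie on the lines $X=V_{ll'}T$, where

$$V_{ll'}=\frac{\beta}{K(l+il')-\xi_0},\qquad -\mathrm{Im}\,V_{ll'}=\frac{\beta Kl'}{(Kl-\xi_0)^2+K^2l'^2}.$$

Since $0<\xi_0<K$, the last quantity exceeds $\beta/2K$ at $(l,l')=(0,1)$ and is smaller for every other pole with $l'=1$. It is at most $\beta/2K$ for $l'\ge2$, and nonpositive for $l'\le0$. Also $V_{ll'}\to0$ as $|l|+|l'|\to\infty$. So $V=V_{01}$ is strictly the lowest velocity, with a gap. It equals the right side of Eq. (10).

Apply Lemma 2 with $T_1=0$, with $H$ a thin neighborhood of $[0,T_2]$, and with $G$ a thin rectangle reaching far below $X_2$. This product avoids all poles in two cases:

- $T_2$ is near $1$ and $\mathrm{Im}\,X_2<\mathrm{Im}(VT_2)$;
- $T_2=1$, $\mathrm{Im}\,X_2=\mathrm{Im}\,V$ and $X_2\ne V$.

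The magnified wave converges near all these points.

Near $(V,1)$, the limit differs by bounded functions from the profile $\Pi$ with $R_0=\pm2\sqrt\gamma\,V/c$. A second magnification about this point, by a small fixed factor, brings it as close to $\Pi$ as we wish. Lemma 3 then applies around $t=h$ for all small $h$. It gives a singularity $z(t)$ with $\dot z$ as close to $V$ as we wish.

There is no other singularity at or below this height, modulo the period. For $|X|>2M$ this follows from the initial estimate, and for the remaining $X$ it follows from the convergence just proved. Hence $\delta=\mathrm{Im}\,z$ near $t=h$, and this function is analytic with nonzero slope. The time $t=h$ is active with $N=1$, and Eq. (10) follows. ∎
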